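# Macroscopic Packing Dimension of Transient Random Walks. Covering and Fourier Formulas

Claude

*Autonomous unpublished manuscript*

**Abstract** We determine the Barlow–Taylor packing dimension of the range of every transient random walk on $\mathbb Z^d$. No moment, symmetry or regularity assumption is made. The dimension is a two-scale growth exponent of the Green measure, and it can also be read from the characteristic function of the steps. The formula follows from an almost sure law for the covering numbers of the range, valid at all scales simultaneously. A Fourier inequality then shows that the dimension never exceeds $\min(d,2)$. Finally, we describe all the covering profiles of random walk ranges, and all the possible values of their mass and packing dimensions. In particular, in every dimension, some symmetric walk has a range with packing dimension $\min(d,2)$ and arbitrarily small Hausdorff dimension.

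**Key words** Transient random walks . Range . Macroscopic packing dimension . Discrete fractals . Green measure . Covering numbers

**Mathematics Subject Classification** 60G50 . 60J45 . 28A80 . 60E10

**Contents**

1. Introduction
2. Covering, Fourier and realization results
3. Proofs of Section 2.1
4. Proofs of Sections 2.2 and 2.3

## 1 Introduction

Let $\{X_j\}_{j\ge0}$ be a random walk on $\mathbb Z^d$ with i.i.d. increments and $X_0=0$. When it is transient, its range

$$\mathcal R:=\{X_j: j\ge0\}$$

is an infinite random set whose size at large scales can be measured by the discrete dimensions of Barlow and Taylor [1, 2]. They introduced a Hausdorff dimension and a packing dimension, and called a set a *fractal* when the two agree. They proved that the range of a transient strictly $\alpha$-stable walk is a fractal of dimension $\alpha$. Xiao and Zheng [3] obtained the analogous result, with dimension $2$, for walks among random conductances.

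For an arbitrary transient walk, Georgiou, Khoshnevisan, Kim and Ramos [4] answered a question of Barlow and Taylor by giving formulas for the Hausdorff and the upper mass (or Minkowski) dimensions of $\mathcal R$. The packing dimension is not determined there. To our knowledge, it has only been computed for walks with a regular Green function. We compute it in general.

At small scales, the packing dimension of the range of a Lévy process is a growth exponent of the potential measure of a single ball [5, 6]. One could therefore expect the macroscopic packing dimension to equal the upper mass dimension. This turns out to be false: two radii are needed.

### 1.1 Large scale dimensions

Let $\|\cdot\|$ be the supremum norm and $|\cdot|$ the Euclidean norm. Set $B(x,r):=\{y\in\mathbb Z^d:\|y-x\|\le r\}$ and $B(r):=B(0,r)$. The $n$th shell is $S_n:=B(2^n)\setminus B(2^{n-1})$. All logarithms are in base $2$.

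**Definition 1.1 (packing dimension [2]).** For $A\subset\mathbb Z^d$, $\alpha>0$ and $\varepsilon\in(0,1)$, let

$$\tau_\alpha(A,n,\varepsilon):=\sup\sum_i\Big(\frac{r_i}{2^n}\Big)^\alpha ,$$

where the supremum runs over the families of disjoint cubes $B(x_i,r_i)$ with $x_i\in A\cap S_n$ and $1\le r_i\le 2^{n(1-\varepsilon)}$. The macroscopic packing dimension of $A$ is

$$\operatorname{Dim}_P A:=\inf\Big\{\alpha>0:\ \sum_{n\ge1}\tau_\alpha(A,n,\varepsilon)<\infty\ \text{ for all }\varepsilon\in(0,1)\Big\}.$$

The normalization of cubes and shells varies in the literature. It only changes the constants in the proof of Lemma 3.3.

The lower and upper mass dimensions $\underline{\operatorname{Dim}}_M A$ and $\overline{\operatorname{Dim}}_M A$ are the lower and upper limits of $n^{-1}\log\#(A\cap B(2^n))$. About the Hausdorff dimension we only need the bound $\operatorname{Dim}_H A\le\overline{\operatorname{Dim}}_M A$, obtained by covering $A$ with unit cubes.

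Our answer involves the Green measure and its *profile*:

$$U(A):=\sum_{j\ge0}\mathbb P(X_j\in A),\qquad u(r):=U(B(r)),\qquad u_n:=u(2^n),\qquad g_n:=\log u_n .$$

Throughout, $\beta:=\min(d,2)$. The letters $c$ and $C$ denote positive constants which depend only on $d$, unless stated otherwise.

### 1.2 Overview of the article

Section 2.1 contains the covering law (Theorem 2.1) and the formula for the packing dimension (Theorem 2.2). The proofs refine the sojourn time method of Pruitt and Taylor [7, 8], so as to control all scales at once.

In Section 2.2, the profile is expressed through the characteristic function. We show that its slope is at most $\beta$, up to an additive constant (Theorem 2.3). For symmetric walks this is a simple scaling argument. In general, the imaginary part of the characteristic function has to be controlled, which is the purpose of Lemma 4.2.

In Section 2.3, we prove that this slope condition and monotonicity are essentially the only constraints (Theorem 2.4). All possible dimensions are listed in Corollary 2.3.

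The proofs are given in Sections 3 and 4.

## 2 Covering, Fourier and realization results

Unless stated otherwise, $X$ is an arbitrary transient random walk on $\mathbb Z^d$.

### 2.1 An almost sure covering law

A *$k$-cube* is a set $\mathbb Z^d\cap2^k(z+[0,1)^d)$ with $z\in\mathbb Z^d$. For integers $0\le k\le l$, let $N_A(x,l,k)$ be the number of $k$-cubes meeting $A\cap B(x,2^l)$. We write $N_A(n,k):=N_A(0,n,k)$.

**Theorem 2.1 (covering law).** *Almost surely, the following hold for all sufficiently large $n$.*

1. *For all $x\in B(2^n)$ and $0\le k\le l\le n$,*
$$N_{\mathcal R}(x,l,k)\le Cn\,\frac{u_l}{u_k}.$$
2. *For all $0\le k\le n$,*
$$N_{\mathcal R}(n,k)\ge \frac1{n^{3}}\,\frac{u_n}{u_k}.$$

Thus $\log N_{\mathcal R}(n,k)=g_n-g_k+O(\log n)$, uniformly in $k\le n$. For a real sequence $h=(h_n)_{n\ge0}$, put

$$\Pi(h):=\sup_{0<\varepsilon<1}\ \limsup_{n\to\infty}\ \max_{0\le k\le(1-\varepsilon)n}\frac{h_n-h_k}{n-k}. \tag{2.1}$$

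Adding a sequence which is $o(n)$ to $h$ does not change $\Pi(h)$.

**Theorem 2.2 (packing dimension of the range).** *Almost surely,*

$$\operatorname{Dim}_P\mathcal R=\Pi(g)=\sup_{0<\varepsilon<1}\ \limsup_{n\to\infty}\ \max_{0\le k\le(1-\varepsilon)n}\frac{\log\big(u(2^n)/u(2^k)\big)}{n-k}.$$

*Moreover, $\underline{\operatorname{Dim}}_M\mathcal R=\liminf g_n/n$ and $\overline{\operatorname{Dim}}_M\mathcal R=\limsup g_n/n$.*

The value of the upper mass dimension is due to [4]. The exponent (2.1) is a large scale relative of the quasi-Assouad dimension of Lü and Xi [9].

**Remark 2.1.** If $u(r)=r^{\alpha+o(1)}$, the three dimensions equal $\alpha$. This contains the packing dimension statement of [2] for stable walks.

Zero sets and graphs, whose large scale geometry is studied for Lévy processes in [10], are also ranges of transient walks.

**Corollary 2.1 (zero sets and graphs).** *The following hold almost surely.*

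1. *If a Markov chain starts from a recurrent state $o$, its set of visit times to $o$ has packing dimension $\Pi(h)$, where $h_n=\log\sum_{j\le2^n}p_j(o,o)$.*
2. *For any random walk $Y$ on $\mathbb Z^d$ started from the origin, recurrent or not, the graph $\{(j,Y_j):j\ge0\}$ has packing dimension $\Pi(h)$, where $h_n=\log\sum_{j\le2^n}\mathbb P(\|Y_j\|\le2^n)$.*

*Proof.* Apply Theorem 2.2 to the renewal process of the visit times, and to the walk $(j,Y_j)$ on $\mathbb Z^{d+1}$. ∎

### 2.2 A Fourier formula and a universal bound

Let $\psi(\theta):=1-\mathbb E\,e^{i\theta\cdot X_1}$, and let $Z$ be a standard Gaussian vector in $\mathbb R^d$. The next formula is of Chung–Fuchs type. Similar smoothings are used for Lévy processes in [6, 11].

**Proposition 2.1 (Fourier formula).** *For every $r\ge1$, the limit*

$$G(r):=\lim_{q\downarrow0}\mathbb E\,\Re\frac1{q+\psi(Z/r)}$$

*exists and satisfies $c\,u(r)\le G(r)\le C\,u(r)$. Hence $u$ may be replaced by $G$ in Theorem 2.2.*

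**Theorem 2.3 (universal two-scale bound).** *For all $1\le r\le R$,*

$$u(R)\le C\,(R/r)^{\beta}\,u(r).$$

The constant does not depend on the walk. This is in the spirit of Kesten's theorem [12] that no genuinely $d$-dimensional walk, $d\ge3$, escapes more slowly than the simple one. Combining it with Theorems 2.1 and 2.2 gives the following.

**Corollary 2.2 (upper bound).** *Almost surely, $\operatorname{Dim}_P\mathcal R\le\min(d,2)$. More precisely, for all large $n$,*

$$N_{\mathcal R}(x,l,k)\le Cn\,2^{\beta(l-k)}\qquad\text{for all }x\in B(2^n)\text{ and }0\le k\le l\le n.$$

### 2.3 Walks with a prescribed profile

Call a sequence $h$ *admissible* if $0\le h_{k+1}-h_k\le\beta$ for every $k\ge0$.

**Theorem 2.4 (classification of profiles).** *The profile of a transient walk is at bounded distance from an admissible sequence. Conversely, for every admissible $h$, there is a symmetric transient walk on $\mathbb Z^d$ such that $g_k=h_k+O(\sqrt k)$.*

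The walks in the converse have steps which mix uniform laws at many scales. Multiscale step distributions are a classical source of irregular walks, going back at least to Shepp [13].

**Corollary 2.3 (possible dimensions).** *A triple $(a_-,a_+,b)$ is the almost sure value of*

$$\big(\underline{\operatorname{Dim}}_M\mathcal R,\ \overline{\operatorname{Dim}}_M\mathcal R,\ \operatorname{Dim}_P\mathcal R\big)$$

*for some transient walk on $\mathbb Z^d$ if and only if*

$$0\le a_-=a_+=b\le\beta\qquad\text{or}\qquad 0\le a_-<a_+\le b\le\beta .$$

*The walk can always be chosen symmetric. In particular, for every $d\ge1$ and $\delta>0$, some symmetric transient walk satisfies $\operatorname{Dim}_H\mathcal R\le\delta$ and $\operatorname{Dim}_P\mathcal R=\min(d,2)$.*

## 3 Proofs of Section 2.1

Let $T(A):=\#\{j\ge0:X_j\in A\}$. We write $\mathbb P_z$ and $\mathbb E_z$ when the walk starts from $z$. The first lemma says that the Green measure is essentially largest near the origin.

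**Lemma 3.1.** *If $A$ has diameter at most $r$ for $\|\cdot\|$, then $\mathbb E_zT(A)\le u(r)$ for every $z$. Moreover, for $1\le r\le R$,*

$$u(R)\le(4R/r)^d\,u(r)<\infty. \tag{3.1}$$

*Proof.* If the walk first enters $A$ at $y$, then $A\subset B(y,r)$. The strong Markov property gives the first claim. In particular $U(\{x\})\le U(\{0\})<\infty$ for all $x$, so $u$ is finite.

The integers of $[-R,R]$ are covered by at most $(2R+1)/r+1\le4R/r$ blocks of $\lfloor r\rfloor+1$ consecutive integers. Products of such blocks have diameter at most $r$, and (3.1) follows. ∎

The second lemma bounds both tails of the sojourn times. Its first part is Kac's moment bound. Its second part is a last-visit counting argument of the kind used in [8].

**Lemma 3.2.** *Let $r\ge1$ and $t>0$.*

1. *If $A$ has diameter at most $r$, then $\mathbb P\big(T(A)\ge t\,u(r)\big)\le2e^{-t/2}$.*
2. *One has $\mathbb P\big(T(B(2r))\le t\big)\le t/u(r)$.*

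*Proof.* By the Markov property and Lemma 3.1,

$$\mathbb E\,T(A)^m\le m!\sum_{j_1\le\dots\le j_m}\mathbb P(X_{j_1}\in A,\dots,X_{j_m}\in A)\le m!\,u(r)^m .$$

Hence $\mathbb E\exp\big(T(A)/(2u(r))\big)\le2$, which gives the first point.

For the second, call $j$ *late* if $X_j\in B(r)$ and $\#\{i\ge j:\|X_i-X_j\|\le2r\}\le t$. From a late time onwards, the walk visits $B(r)$ at most $t$ times. So there are at most $t$ late times. By the Markov property, their expected number is $u(r)\,\mathbb P(T(B(2r))\le t)$. ∎

*Proof of Theorem 2.1.*

**Step 1. Expected covering numbers.** Fix $x$ and $k\le l$. For a $k$-cube $Q$, let $Q^+$ be the union of $Q$ and its neighbouring $k$-cubes. If $y\in Q$, then $B(y,2^k)\subset Q^+$. Therefore, for every $z$,

$$\mathbb E_zT(Q^+)\ge u_k\,\mathbb P_z(X\text{ visits }Q).$$

If $Q$ meets $B(x,2^l)$, then $Q^+\subset B(x,3\cdot2^l)$. Each point belongs to $3^d$ of the sets $Q^+$. Summing over $Q$ and using Lemma 3.1, we get

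$$\mathbb E_zN_{\mathcal R}(x,l,k)\le3^d\,\frac{u(6\cdot2^l)}{u_k}\le M:=72^d\,\frac{u_l}{u_k}. \tag{3.2}$$

**Step 2. The upper bound.** Let $L:=\lceil2M\rceil$, so that $L\le3M$. By (3.2), from any starting point, the walk meets $L$ distinct $k$-cubes inside $B(x,2^l)$ with probability at most $1/2$. Apply the strong Markov property at the times when the number of cubes met reaches $L,2L,\dots$. This gives

$$\mathbb P\big(N_{\mathcal R}(x,l,k)\ge jL\big)\le2^{-j},\qquad j\ge1 .$$

Take $j=(d+1)n$. There are at most $(n+1)^22^{d(n+2)}$ triples $(x,l,k)$ to consider. The probability that one of them violates the bound is thus at most $4^d(n+1)^22^{-n}$. The Borel–Cantelli lemma proves the first point.

**Step 3. The lower bound.** Use the second point of Lemma 3.2 with $r=2^{n-1}$ and $t=n^{-3/2}u_{n-1}$. By the Borel–Cantelli lemma and (3.1), almost surely for large $n$,

$$T(B(2^n))\ge n^{-3/2}u_{n-1}\ge8^{-d}n^{-3/2}u_n. \tag{3.3}$$

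There are at most $(n+1)2^{d(n+2)}$ pairs $(k,Q)$ where $k\le n$ and $Q$ is a $k$-cube meeting $B(2^n)$. For each of them, the first point of Lemma 3.2 gives

$$\mathbb P\big(T(Q)\ge2(d+1)n\,u_k\big)\le2e^{-(d+1)n}.$$

The resulting bounds are summable in $n$. So, almost surely for large $n$, all these cubes satisfy $T(Q)\le2(d+1)n\,u_k$. Hence

$$T(B(2^n))\le2(d+1)n\,u_k\,N_{\mathcal R}(n,k)\qquad\text{for all }k\le n.$$

Comparing with (3.3) gives $N_{\mathcal R}(n,k)\ge c\,n^{-5/2}u_n/u_k$, and the second point follows. ∎

It remains to pass from covering numbers to packings. This step is deterministic, and close to the comparisons between dimensions made in [2].

**Lemma 3.3.** *For every $A\subset\mathbb Z^d$ containing the origin,*

$$\operatorname{Dim}_PA=\sup_{0<\varepsilon<1}\ \limsup_{n\to\infty}\ \max_{0\le k\le(1-\varepsilon)n}\frac{\log N_A(n,k)}{n-k}.$$

*Proof.* Let $\Delta$ be the right-hand side. Since $B(2^n)$ meets at most $2^{d(n-k+2)}$ $k$-cubes, we have $0\le\Delta\le d$.

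Let $\alpha>\alpha'>\Delta$ and $\varepsilon\in(0,1)$. For large $n$, we have $N_A(n,k)\le2^{\alpha'(n-k)}$ for all $k\le(1-\varepsilon)n$. In a family as in Definition 1.1, the cubes with $2^k\le r_i<2^{k+1}$ have their centres in distinct $k$-cubes. Consequently,

$$\tau_\alpha(A,n,\varepsilon)\le\sum_{k\le(1-\varepsilon)n}2^{\alpha'(n-k)}\,2^{\alpha(k+1-n)}\le2^\alpha(n+1)\,2^{-(\alpha-\alpha')\varepsilon n}.$$

This is summable, so $\operatorname{Dim}_PA\le\Delta$.

Conversely, let $0<\alpha<\alpha'<\Delta$. There are $\varepsilon\in(0,1)$ and infinitely many $n$ such that $N_A(n,k)\ge2^{\alpha'(n-k)}$ for some $k\le(1-\varepsilon)n$. The set $B(2^k)$ meets only $3^d$ $k$-cubes. So, for large such $n$, there is $m\in(k,n]$ for which the number $N'$ of $k$-cubes meeting $A\cap S_m$ satisfies

$$\frac{2^{\alpha'(n-k)}}{2n}\le N'\le2^{d(m-k+2)}.$$

Put $\varepsilon':=\alpha'\varepsilon/(2d)$. For large $n$, these two inequalities force $m-k\ge\varepsilon'n\ge\varepsilon'm$. In particular, $m\to\infty$ and $2^k\le2^{m(1-\varepsilon')}$.

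Among the $N'$ cubes, at least $4^{-d}N'$ have indices $z$ in the same class modulo $4\mathbb Z^d$. Choose a point $x_i\in A\cap S_m$ in each of them. The cubes $B(x_i,2^k)$ are disjoint, so

$$\tau_\alpha(A,m,\varepsilon')\ge4^{-d}N'\,2^{\alpha(k-m)}\ge\frac{4^{-d}}{2n}\,2^{(\alpha'-\alpha)\varepsilon n}.$$

The right-hand side tends to infinity, and the series of Definition 1.1 diverges. Thus $\operatorname{Dim}_PA\ge\Delta$. ∎

*Proof of Theorem 2.2.* By Theorem 2.1, almost surely $\log N_{\mathcal R}(n,k)=g_n-g_k+O(\log n)$, uniformly in $k\le n$. After division by $n-k\ge\varepsilon n$, the error tends to zero. Lemma 3.3 then gives $\operatorname{Dim}_P\mathcal R=\Pi(g)$. The mass dimensions follow from the case $k=0$, because $N_{\mathcal R}(n,0)=\#(\mathcal R\cap B(2^n))$. ∎

## 4 Proofs of Sections 2.2 and 2.3

We begin with the Fourier formula. Then we prove the pointwise inequality behind Theorem 2.3. The construction of Theorem 2.4 comes last.

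*Proof of Proposition 2.1.* For $q,r>0$, set

$$G_q(r):=\sum_{j\ge0}(1+q)^{-j-1}\,\mathbb E\,e^{-|X_j|^2/(2r^2)}.$$

This quantity is nondecreasing in $r$. We have $\mathbb E\,e^{ix\cdot Z/r}=e^{-|x|^2/(2r^2)}$, and $1-\psi$ is the characteristic function of $X_1$. Summing a geometric series and taking real parts gives

$$G_q(r)=\mathbb E\,\Re\frac1{q+\psi(Z/r)}. \tag{4.1}$$

By monotone convergence, as $q\downarrow0$,

$$G_q(r)\uparrow G(r)=\sum_xe^{-|x|^2/(2r^2)}\,U(\{x\}). \tag{4.2}$$

Identities (4.1) and (4.2) hold for any walk, with $G=\infty$ in the recurrent case. For a transient walk and $r\ge1$, (3.1) yields

$$e^{-d/2}u(r)\le G(r)\le u(r)+\sum_{j\ge1}e^{-j^2/2}\,u((j+1)r)\le C\,u(r). \qquad ∎$$

We shall use the following standard estimate twice.

**Lemma 4.1.** *Let $I$ be a set of $m\ge2$ consecutive integers and let $|\xi|\le\pi$. Then, with $c_0=1/800$,*

$$\Big|\frac1m\sum_{t\in I}e^{it\xi}\Big|\le1-c_0\min(1,m^2\xi^2).$$

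*Proof.* Let $\rho$ be the left-hand side. If $m|\xi|\ge2\pi$, then $\rho\le1/(m|\sin(\xi/2)|)\le\pi/(m|\xi|)\le1/2$. Otherwise, write

$$1-\rho\ge\frac{1-\rho^2}2=\frac1{2m^2}\sum_{s,t\in I}\big(1-\cos((s-t)\xi)\big).$$

For $1\le j\le m/2$, at least $m$ pairs satisfy $|s-t|=j$. Each of them contributes at least $2j^2\xi^2/\pi^2$, since $j|\xi|\le\pi$. As $\sum_{j\le m/2}j^2\ge m^3/81$, we get $1-\rho\ge m^2\xi^2/(81\pi^2)$. ∎

When $\psi$ is real, the next lemma follows from $\psi(t\theta)\le t^2\psi(\theta)$ for integers $t$. In general we average over $t$, because the real part of $\psi(t\theta)$ can be very small for a given $t$.

**Lemma 4.2 (dilation inequality).** *There is an absolute constant $C_0$ such that, for every step distribution, every $\theta\in\mathbb R^d$, $q>0$ and integer $m\ge2$,*

$$\Re\frac1{q+\psi(\theta)}\le C_0\,m^2\cdot\frac1m\sum_{t=m}^{2m-1}\Re\frac1{q+\psi(t\theta)}.$$

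*Proof.* Let $\xi\in(-\pi,\pi]$ be the representative of $\theta\cdot X_1$ modulo $2\pi$. For an integer $t$, write $q+\psi(t\theta)=a_t-ib_t$, where

$$a_t:=q+\mathbb E(1-\cos t\xi),\qquad b_t:=\mathbb E\sin t\xi .$$

Put $a:=a_1$, $b:=b_1$ and $D:=q+\mathbb E\min(1,m^2\xi^2)$.

For $1\le t\le2m$, we have $1-\cos t\xi\le2\min(1,m^2\xi^2)$. We also have $\xi^2\le5(1-\cos\xi)$. Together with Lemma 4.1, these give

$$a_t\le2D,\qquad\mathbb E\,\xi^2\le5a,\qquad D\le5m^2a,\qquad\frac1m\sum_{t=m}^{2m-1}a_t\ge c_0D. \tag{4.3}$$

Next, for $1\le t\le2m$,

$$|\sin t\xi-t\sin\xi|\le4m|\xi|\min(1,m|\xi|).$$

Indeed, the left-hand side is at most $2t|\xi|$, which suffices when $m|\xi|\ge1$. It is also at most $(t^3+t)|\xi|^3/6$, which suffices when $m|\xi|<1$. By the Cauchy–Schwarz inequality and (4.3),

$$|b_t-tb|^2\le16m^2\,\mathbb E\,\xi^2\;\mathbb E\min(1,m^2\xi^2)\le80\,m^2aD.$$

Using (4.3) again, we deduce

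$$a_t^2+b_t^2\le20m^2aD+8m^2b^2+160m^2aD\le180\,m^2(b^2+aD).$$

This bound does not depend on $t$. Averaging the numerators therefore gives

$$\frac1m\sum_{t=m}^{2m-1}\frac{a_t}{a_t^2+b_t^2}\ge\frac{c_0}{180\,m^2}\cdot\frac D{b^2+aD}.$$

The last fraction is nondecreasing in $D$, and $D\ge a/2$ by (4.3). It is thus at least $\frac12\,a/(a^2+b^2)$, which proves the lemma. ∎

*Proof of Theorem 2.3.* For $d\le2$, this is (3.1). For $d\ge3$, let $m:=\lceil R/r\rceil+1$, so that $2\le m\le3R/r$. Apply Lemma 4.2 at $\theta=Z/R$ and take expectations. By (4.1) and the monotonicity of $G_q$,

$$G_q(R)\le C_0\,m^2\cdot\frac1m\sum_{t=m}^{2m-1}G_q(R/t)\le C_0\,m^2\,G_q(r).$$

Let $q\downarrow0$ and use Proposition 2.1. ∎

*Proof of Theorem 2.4.* Given a transient walk, set $h_k:=\min_{j\le k}\big(g_j+\beta(k-j)\big)$. Then $h_k\le g_k$, and $h_k\ge g_k-C$ by Theorem 2.3. Moreover, $h_{k+1}=\min(h_k+\beta,g_{k+1})$. Since $g$ is nondecreasing, $h$ is admissible. This proves the first claim.

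Conversely, let $h$ be admissible. In the rest of this proof, constants may also depend on $h$.

**Step 1. The step distribution.** We lower the slope slightly in order to ensure transience. Define $f_0:=0$ and

$$f_{k+1}-f_k:=\min\big(h_{k+1}-h_k,\ \beta-(k+1)^{-1/2}\big).$$

Then $f$ is admissible and $|f_k-h_k|\le|h_0|+2\sqrt k$. Furthermore, for $l>k$,

$$f_l-f_k\le d(l-k)-2\big(\sqrt{l+1}-\sqrt{k+1}\big). \tag{4.4}$$

Let $p_j:=\kappa\,2^{-f_j}(j+1)^{-2}$ for $j\ge0$, with $\kappa$ chosen so that $\sum_jp_j=1$. To make a step, choose $j$ with probability $p_j$, and then a uniform point of $B(2^j)$. This walk is symmetric, so $\psi$ is real and nonnegative.

**Step 2. The characteristic function.** Let $\theta\in[-\pi,\pi]^d$ and let $\varphi_j$ be the characteristic function of the uniform law on $B(2^j)$. Then

$$c\min(1,4^j\|\theta\|^2)\le1-\varphi_j(\theta)\le C\min(1,4^j\|\theta\|^2).$$

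The upper bound comes from $1-\cos s\le\min(2,s^2/2)$. The lower bound is Lemma 4.1, applied to the largest coordinate of $\theta$.

For $l\ge0$, let $J_l:=\{\theta:2^{-l-1}\pi<\|\theta\|\le2^{-l}\pi\}$. On $J_l$, the function $\psi$ is therefore comparable to $\sum_jp_j\min(1,4^{j-l})$. The increments of $f$ lie in $[0,2]$, so $2^{-f_j}\min(1,4^{j-l})\le2^{-f_l}$ for every $j$. Keeping only the term $j=l$ for the lower bound, we obtain

$$c\,(l+1)^{-2}\,2^{-f_l}\le\psi(\theta)\le C\,2^{-f_l},\qquad\theta\in J_l. \tag{4.5}$$

**Step 3. The Green measure.** By (4.1), (4.2) and monotone convergence, $G(2^k)=\mathbb E\big[1/\psi(2^{-k}Z)\big]$. Since $\mathbb P(2^{-k}Z\in J_k)\ge c$, (4.5) gives $G(2^k)\ge c\,2^{f_k}$.

For the upper bound, recall that $\psi$ is $2\pi\mathbb Z^d$-periodic. For $|s|\le\pi$ and $z\in\mathbb Z$, one has $(s+2\pi z)^2-s^2\ge4\pi^2|z|(|z|-1)$. So the density of $2^{-k}Z$ modulo $2\pi\mathbb Z^d$ is at most $C2^{dk}e^{-4^k|\theta|^2/2}$ on $[-\pi,\pi]^d$. By (4.5),

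$$G(2^k)\le C\sum_{l\ge0}(l+1)^2\,2^{f_l+d(k-l)}\,e^{-4^{k-l}/2}.$$

The terms with $l\le k$ contribute at most $C(k+1)^22^{f_k}$. By (4.4), the others contribute at most

$$C\,2^{f_k}\sum_{l>k}(l+1)^2\,4^{-(\sqrt{l+1}-\sqrt{k+1})}\le C(k+1)^3\,2^{f_k}.$$

The last inequality follows by grouping the indices $l$ according to the integer part of $\sqrt{l+1}-\sqrt{k+1}$.

In particular $G$ is finite, so the walk is transient. Proposition 2.1 now gives $g_k=f_k+O(\log(k+2))=h_k+O(\sqrt k)$. ∎

*Proof of Corollary 2.3.* Taking $k=0$ in (2.1) shows that $a_+\le b$, and $b\le\beta$ by Corollary 2.2. If $a_-=a_+$, then $g_n=a_+n+o(n)$, whence $b=a_+$. The conditions are thus necessary.

For the converse, by Theorems 2.2 and 2.4, it suffices to find an admissible $h$ such that

$$\liminf h_n/n=a_-,\qquad\limsup h_n/n=a_+,\qquad\Pi(h)=b.$$

If the three numbers are equal, take $h_n=bn$.

Otherwise, choose $s_i\downarrow a_-$ and $t_i\uparrow a_+$ with $a_-<s_i<t_i<a_+$ for all $i\ge1$. Set $h_0=h_1=0$ and alternate the following two phases, for $i=1,2,\dots$

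- Increase $h$ by $b$ at each step, until $h_n\ge t_in$.
- Keep $h$ constant, until $h_n\le s_{i+1}n$.

Each phase ends, because $b>t_i$ and $s_{i+1}>0$. The ratio $h_n/n$ is monotone during each phase and changes by $O(1/n)$ at each step. Its lower and upper limits are therefore $a_-$ and $a_+$.

All increments are at most $b$, so $\Pi(h)\le b$. If the $i$th increasing phase runs from $k$ to $n$, then

$$b(n-k)=h_n-h_k\ge t_in-s_ik\ge(t_1-s_1)\,n.$$

Hence $k\le(1-\varepsilon)n$ with the fixed value $\varepsilon=(t_1-s_1)/b$, and $\Pi(h)=b$.

For the last statement, take $a_-=0$, $a_+=\min(\delta,\beta)$ and $b=\beta$, and recall that $\operatorname{Dim}_H\mathcal R\le\overline{\operatorname{Dim}}_M\mathcal R$. ∎
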